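\documentclass{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\Th}{\mathfrak{T}}
\newcommand{\Tc}{\tilde{\mathfrak{T}}}
\newcommand{\Tb}{\mathfrak{T}^{\mathrm{big}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}

\title[Model completions for arbitrary algebras]{Model completions of theories of modules over arbitrary algebras}
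\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all associative algebras whose theory of modules, with a sort for the field of scalars, has a model companion. Kamensky proved that finitely generated commutative algebras have this property. Over a base field, it holds if and only if the algebra is left coherent after every field extension, and every finitely presented family of modules is generically zero or generically faithfully flat. The companion is then a stable model completion.

For a locally finite graded Noetherian algebra over an algebraically closed field, the condition is equivalent to being strongly Noetherian. We also make it explicit for stably Noetherian PI algebras, show that it passes to free products, and show that it fails for a finitely presented strongly Noetherian domain.
\end{abstract}

\maketitle

\section{Introduction}

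By a theorem of Eklof and Sabbagh~\cite{ES}, the theory of left modules over a fixed ring has a model companion exactly when the ring is left coherent. In that theory each formula involves fixed ring elements, so it cannot speak about algebraic families of equations. Kamensky~\cite{Ka} made such families definable, by adding a sort for the field of scalars and symbols for linear dependence. He proved that for a finitely generated commutative algebra the resulting theory has an $\omega$-stable model completion. His proof uses the degree bounds of van den Dries and Schmidt~\cite{DS}. He remarked that it extends to a left Noetherian algebra if the solvability conditions in his axioms are first order, as they are for finitely generated algebras finite over their centre. This leaves open whether the extra assumption is automatic, and what happens without the Noetherian condition. Recent work on generic linear operators, such as~\cite{Ch}, keeps the field fixed.

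Our aim is a necessary and sufficient condition, for an arbitrary algebra $R$ over a commutative Noetherian ring $k$. We assume neither commutativity, nor finite generation, nor a chain condition on $R$. Theorem~\ref{thm:main} says that \emph{a model companion exists if and only if $K\otimes_kR$ is left coherent for every field $K$ over $k$, and injectivity is a constructible condition in finitely presented families of modules}. In this case the companion eliminates quantifiers in Kamensky's language and is stable. Quantifiers over the module are in fact eliminated over every field of scalars, algebraically closed or not. When $k$ is a field, the constructibility condition can be replaced by a form of generic flatness (proposition~\ref{prp:flat}).

The criterion can be evaluated in several large classes. It is preserved by free products (theorem~\ref{thm:free}), so vector spaces with any number of unrelated operators have a model completion. For locally finite graded Noetherian algebras over an algebraically closed field, it is equivalent to the strong Noetherian property of Artin, Small and Zhang (theorem~\ref{thm:graded}). For stably Noetherian PI algebras over a field, it says that every prime quotient becomes finitely generated after inverting a central element (theorem~\ref{thm:pi}). The extra assumption in Kamensky's remark is not automatic, even for finitely presented algebras (example~\ref{ex:integers}).

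Some related algebraic results are known. Aschenbrenner and Leykin~\cite{AL} proved degree bounds for algebras of solvable type, such as Weyl and enveloping algebras, and these can be used in Kamensky's remark. Piontkovski~\cite{Pi} studied bounds for homogeneous syzygies over connected graded algebras. He showed that such bounds exist for strongly Noetherian algebras over algebraically closed fields, pass to free products, and can fail for Noetherian algebras. The model companion requires control of inhomogeneous equations and of ideal membership as well.

We first fix the language. Section~\ref{sec:general} proves the criterion, and the two remaining sections apply it.

\subsection{The theory of modules over an associative algebra}

Let $k$ be a commutative Noetherian ring and $R$ an associative unital $k$-algebra.

\begin{notation}
Fields are always $k$-algebras. An \emph{affine} ring is a finitely generated commutative $k$-algebra. Modules are left modules, and ``Noetherian'' and ``coherent'' refer to the left side. For a commutative $k$-algebra $C$ we put $R_C=C\otimes_kR$. If $N$ is an $R_C$-module and $C\to K$ is a map to a field, then $N_K=K\otimes_CN$. For $\p\in\Spec C$, with residue field $\kappa(\p)$, the \emph{fibre} of $N$ at $\p$ is $N(\p)=N_{\kappa(\p)}$. The same notation is used for homomorphisms. We put $\mu=|k|+|R|+\aleph_0$.
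\end{notation}

The language is that of~\cite{Ka}, with operators indexed by $R$. We list its symbols together with what the theory $\Th_R$ says about them.
\begin{itemize}
\item The sort $K$ is a field, with constants for the elements of $k$.
\item The sort $M$ is a vector space over $K$. There is a function symbol $M\to M$ for each $r\in R$, and these make $M$ an $R_K$-module.
\item For $i>0$, the sort $G^i$ is the set of subspaces of $K^i$. The map $\pi_i\colon K^{i^2}\to G^i$ sends a matrix to its row space.
\item The map $D=D_i\colon M^i\to G^i$ sends $\bar v$ to $\{\bar x\in K^i:\sum x_jv_j=0\}$.
\item For each quantifier free field formula $\varphi(X_1,\dots,X_m,\bar x)$, where the $X_j$ are square matrices, there is a predicate $P_\varphi(p_1,\dots,p_m,\bar x)$. It says that $\varphi$ is satisfied by some matrices $X_j$ over $K^{\mathrm{alg}}$ with row spaces $K^{\mathrm{alg}}\otimes_Kp_j$.
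\end{itemize}
The last item is first order, by quantifier elimination for algebraically closed fields. In~\cite{Ka} the matrices are taken over $K$. This is the same when $K$ is algebraically closed, and our convention ensures that all field extensions respect $P_\varphi$. The algebras treated there are $R=\Z[T_1,\dots,T_n]/I$, with $k=\Z$.

A model of $\Th_R$ is thus a pair $(K,M)$. An embedding $(F,V)\to(K,M)$ is a field embedding together with an $R_F$-linear map for which $K\otimes_FV\to M$ is injective. The union of a chain of models is a model. Hence a model companion, if there is one, axiomatises the existentially closed models.

The quantifier free field type of a tuple $\bar a$ in $K$ is given by the prime $\ker(k[\bar x]\to K)$, where $\bar x\mapsto\bar a$. In this way quantifier free field formulas correspond to constructible subsets of $\Spec k[\bar x]$.

\section{The general case}\label{sec:general}

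We begin with the systems of conditions that an existentially closed model has to solve. A \emph{system} over $(K,M)$ consists of rows $f_1,\dots,f_m,g_1,\dots,g_s\in R_K^n$ and elements $v_1,\dots,v_m\in M$. Let $U$ be a subspace of $M$. A \emph{solution modulo $U$} is an $n$-tuple $\bar y$, in some $R_K$-module containing $M$, such that
\[
f_i\bar y=v_i\ \text{ for all } i,\qquad g_1\bar y,\dots,g_s\bar y\ \text{ are $K$-linearly independent modulo } U.
\]
The system is \emph{consistent} if it has a solution modulo $M$. A \emph{syzygy} of the $f_i$ is a tuple $\bar t\in R_K^m$ with $\sum t_if_i=0$.

\begin{lemma}\label{lma:consistent}
A system is consistent if and only if
\begin{enumerate}[(i)]
\item $\sum t_iv_i=0$ for every syzygy $\bar t$ of the $f_i$, and
\item the $g_j$ are $K$-linearly independent modulo $\sum R_Kf_i$.
\end{enumerate}
A consistent system remains consistent over every extension of $(K,M)$.
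\end{lemma}

\begin{proof}
Both conditions are clearly necessary. If they hold, let $M'$ be the quotient of $M\oplus R_K^n$ by the submodule generated by the elements $(v_i,-f_i)$. By (i), $M$ embeds in $M'$. Since $M'/M=R_K^n/\sum R_Kf_i$, condition (ii) shows that the image of the standard basis is a solution modulo $M$. Extending the field preserves (ii). It also preserves (i), because the new syzygies are spanned by the old ones.
\end{proof}

The next definition is a variant of the axioms in~\cite{Ka}.

\begin{definition}
A model $(K,M)$ is \emph{big} if, for every finite dimensional $U\subseteq M$, every consistent system has a solution modulo $U$ that lies in $M$.
\end{definition}

\begin{lemma}\label{lma:big}
Existentially closed models are big. Every model embeds in a big model with the same field.
\end{lemma}

\begin{proof}
If $\bar u$ is a basis of $U$, the independence condition reads $D(g_1\bar y,\dots,g_s\bar y,\bar u)=0$. This is quantifier free, which gives the first statement. For the second, adjoin solutions one at a time to obtain a chain $M=M_0\subseteq M_1\subseteq\cdots$ in which $M_{i+1}$ contains a solution modulo $M_i$ of every consistent system over $M_i$. The union is big.
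\end{proof}

We say that \emph{consistency is definable} if, for every finite tuple of variables $\bar x$ and all $f_i,g_j\in R_{k[\bar x]}^n$, there is a formula $\delta(\bar x,\bar v)$ with the following property: in every model of $\Th_R$, it holds of $(\bar a,\bar v)$ exactly when the system $(f_i(\bar a),g_j(\bar a),v_i)$ is consistent. Every system is obtained by such a substitution. So in this case the big models are axiomatised by $\Th_R$ and the universal closures of the formulas
\[
\delta(\bar x,\bar v)\land D(\bar u)=0\ \rightarrow\
\exists\bar y\Bigl(\bigwedge_if_i(\bar x)\bar y=v_i\land
D(g_1(\bar x)\bar y,\dots,g_s(\bar x)\bar y,\bar u)=0\Bigr),
\]
where a condition on $D$ of the empty tuple is omitted. Call this theory $\Tb_R$, and let $\Tc_R$ be $\Tb_R$ together with the axioms saying that $K$ is algebraically closed.

A formula in field variables $\bar x$, Grassmannian variables $\bar p$ and module variables $\bar v$ is \emph{basic} if it has the form
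\[
\psi(\bar x,\bar p,D(\bar w_1),\dots,D(\bar w_l)),
\]
where $\psi$ involves only the sorts $K$ and $G^i$, and each $\bar w_j$ is a tuple of terms $rv_i$ with $r\in R$.

\begin{prop}\label{prp:qe}
Assume that consistency is definable. Then every formula is equivalent modulo $\Tb_R$ to a basic formula. The theory $\Tc_R$ eliminates quantifiers, and is the model completion of $\Th_R$.
\end{prop}

\begin{proof}
For $p\in G^i$, let $e(p)$ be the unique $i\times i$ matrix in reduced row echelon form with row space $p$. The map $e$ is definable in the sorts $K$ and $G^i$.

Let $(K,M)$ and $(K',M')$ be $\mu^+$-saturated big models. Consider the isomorphisms $(\sigma,\tau)\colon(F,V)\to(F',V')$ between substructures that are models of $\Th_R$ of size at most $\mu$, such that $\sigma$ is a partial elementary map from the field $K$ to the field $K'$. We show that they have the back and forth property. By symmetry, it is enough to extend the domain.

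If $F\subseteq F_1\subseteq K$ is a field of size at most $\mu$, then $\sigma$ extends elementarily to $F_1$ by saturation, and $\tau$ extends to $F_1V\cong F_1\otimes_FV$. This allows us to add any element of $K$ or of $G^i$.

Now let $v\in M$. By the previous step, we may adjoin to $F$ the entries of $e(D(\bar w))$ for all finite tuples $\bar w$ from $V\cup Rv$, and enlarge $V$ accordingly. Then $W=V+R_Fv$ is spanned over $F$ by a set whose $K$-linear relations are generated by relations over $F$. So $K\otimes_FW\to M$ is injective, and $(F,W)$ is a substructure. Put $I=\{f\in R_F:fv\in V\}$, and let $(g_j)$ lift an $F$-basis of $R_F/I\cong W/V$.

For finitely many $f_i\in I$ and finitely many $g_j$, the system $(f_i,g_j,f_iv)$ over $(F,V)$ is consistent, since $v$ solves it. By lemma~\ref{lma:consistent}, its image is consistent over $(K',M')$. By bigness and saturation there is $v'\in M'$ such that $\sigma(f)v'=\tau(fv)$ for all $f\in I$, and the $\sigma(g_j)v'$ are linearly independent modulo $K'V'$. Then
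\[
u+fv\longmapsto\tau(u)+\sigma(f)v'\qquad(u\in V,\ f\in R_F)
\]
is well defined, and takes an $F$-basis of $W$ to a $K'$-independent family. This is the required extension.

Suppose that $(\bar a,\bar p,\bar v)$ and $(\bar a',\bar p',\bar v')$ satisfy the same basic formulas in the two models. Let $F\subseteq K$ be the field generated over $k$ by $\bar a$ and the entries of all $e(p_j)$ and all $e(D(\bar w))$, where $\bar w$ ranges over tuples of elements $rv_i$. Put $V=\sum R_Fv_i$, and define $F'$ and $V'$ in the same way. As above, $(F,V)$ and $(F',V')$ are substructures. Matching the generators gives a partial elementary map $\sigma\colon F\to F'$. It takes the linear relations among the $rv_i$ to those among the $rv'_i$, so $rv_i\mapsto rv_i'$ extends it to an isomorphism in our family. Hence the two tuples have the same type. Basic formulas are closed under Boolean combinations, so the first statement follows by compactness.

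Over algebraically closed fields, a formula $\psi(\bar x,q_1,\dots,q_l)$ in the sorts $K$ and $G^i$ is equivalent to $P_\varphi$, where $\varphi$ is a quantifier free field formula equivalent to $\psi(\bar x,\pi(X_1),\dots,\pi(X_l))$. Thus $\Tc_R$ eliminates quantifiers. Finally, any model of $\Th_R$ embeds in a model of $\Tc_R$: extend scalars to the algebraic closure, and apply lemma~\ref{lma:big}.
\end{proof}

It remains to find out when consistency is definable.

\begin{definition}
The algebra $R$ is \emph{constructibly coherent} if:
\begin{enumerate}
\item[(C1)] $R_K$ is coherent for every field $K$.
\item[(C2)] For every affine $C$ and every homomorphism $\phi\colon N\to N'$ of finitely presented $R_C$-modules, the set of $\p\in\Spec C$ for which $\phi(\p)$ is injective is constructible.
\end{enumerate}
\end{definition}

Recall that over a coherent ring, a finitely generated submodule of a finitely presented module is finitely presented. Note also that if $C\to K$ has kernel $\p$, then $\phi_K$ is injective if and only if $\phi(\p)$ is.

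\begin{claim}\label{clm:sufficient}
If $R$ is constructibly coherent, then consistency is definable.
\end{claim}

\begin{proof}
Let $C=k[\bar x]$ and $f_i,g_j\in R_C^n$. For $h\in R_C^n$, the condition $h(\bar a)\in\sum R_Kf_i(\bar a)$ says that the map
\[
R_C^n\big/\textstyle\sum R_Cf_i\longrightarrow R_C^n\big/\bigl(\sum R_Cf_i+R_Ch\bigr)
\]
becomes injective over $K$. By (C2), it is given by a quantifier free formula in $\bar a$. Taking no $f_i$, we see that the same is true of the condition $h(\bar a)=0$. Applying the observation to $h=\sum z_jg_j$, with new variables $z_j$, and quantifying over the $z_j$, we express condition (ii) of lemma~\ref{lma:consistent}.

For (i), we find a finite set $S\subseteq R_C^m$ such that, at every $\p\in\Spec C$, those members of $S$ that become syzygies over $\kappa(\p)$ generate all syzygies over $\kappa(\p)$. Enlarging $S$ preserves this property at any given point. By Noetherian induction it is therefore enough, given a prime $\q$, to find a set that works on a non-empty open subset of $\Spec C/\q$.

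By (C1), the syzygies over $\kappa(\q)$ are finitely generated. After multiplying the generators by non-zero scalars, we may lift them to a finite set $S\subseteq R_C^m$ whose members are syzygies already over $C/\q$. The map
\[
R_{C/\q}^m/\langle S\rangle\longrightarrow R_{C/\q}^n,\qquad\bar t\longmapsto\textstyle\sum t_if_i,
\]
is injective at the generic point. By (C2), it is injective on all fibres over a non-empty open set, as required.

Condition (i) is now the conjunction, over $\bar t\in S$, of the formulas
\[
\textstyle\sum t_i(\bar x)f_i(\bar x)=0\ \rightarrow\ \sum t_i(\bar x)v_i=0.\qedhere
\]
\end{proof}

For the converse, the proof of (C1) adapts the compactness argument of~\cite{ES}. The proof of (C2) uses the fact that an existentially closed module detects injectivity.

\begin{claim}\label{clm:necessary}
If $\Th_R$ has a model companion, then $R$ is constructibly coherent.
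\end{claim}

\begin{proof}
Let $\Th^*$ be the companion. Suppose that (C1) fails. Then there are a field $F$ and $f_1,\dots,f_m\in R_F$ whose module of syzygies $Z$ is not finitely generated. Consider the theory consisting of $\Th^*$, the field diagram of $F$, and the following sentences in new constants $u_1,\dots,u_m$:
\[
\textstyle\sum t_iu_i=0\quad(\bar t\in Z),\qquad\neg\exists y\bigwedge_if_iy=u_i.
\]
The syzygies in a finite part of this theory generate a proper submodule $Z_0$ of $Z$. Take a model of $\Th^*$ extending $(F,R_F^m/Z_0)$, and let $\bar u$ be the image of the standard basis. Some $\bar t\in Z$ has $\sum t_iu_i\ne0$, so the equations $f_iy=u_i$ have no solution. Thus the finite part is satisfied, and the whole theory has a model $(K,M)$. The syzygies over $K$ are spanned by $Z$, so the system $f_iy=u_i$ is consistent over $(K,M)$. It has no solution in $M$, contradicting lemma~\ref{lma:big}.

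For (C2), write $C=k[\bar x]/J$ and let $\phi\colon N\to N'$ be given. A zero $\bar a$ of $J$ in $K$ defines a map $C\to K$. Let $\theta(\bar a)$ say that $\bar a$ is a zero of $J$, and that every homomorphism $N_K\to M$ factors through $\phi_K$. This is a first order formula, since a homomorphism from a finitely presented module is a solution of finitely many linear equations. We show that if $(K,M)$ is existentially closed and $\bar a$ is a zero of $J$, then $\theta(\bar a)$ holds if and only if $\phi_K$ is injective.

Suppose that $\phi_K$ is injective, and let $h\colon N_K\to M$. The pushout of $h$ and $\phi_K$ is a module containing $M$, in which $h$ factors through $\phi_K$. By existential closedness, it factors in $M$. Suppose instead that $0\ne z\in\ker\phi_K$. There is a homomorphism $N_K\to M\oplus N_K$ that does not kill $z$, so there is also one with values in $M$. It cannot factor through $\phi_K$.

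Thus, in models of $\Th^*$, the truth of $\theta(\bar a)$ depends only on the quantifier free field type of $\bar a$. By compactness, $\theta$ is equivalent modulo $\Th^*$ to a quantifier free field formula. Every $\p\in\Spec C$ is realised in a model of $\Th^*$, namely in any one extending $(\kappa(\p),0)$. So the set in (C2) is constructible.
\end{proof}

Combining proposition~\ref{prp:qe} with the two claims, we obtain the main result.

\begin{thm}\label{thm:main}
For an associative algebra $R$ over a commutative Noetherian ring $k$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\Th_R$ has a model companion.
\item $\Th_R$ has a model completion.
\item $R$ is constructibly coherent.
\item Consistency is definable.
\end{enumerate}
When they hold, the model completion is $\Tc_R$, and it eliminates quantifiers.
\end{thm}

We next compare (C2) with a more familiar property:
\begin{enumerate}
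\item[(G)] For every affine domain $C$ and every finitely presented $R_C$-module $N$, there is $0\ne c\in C$ such that $N[1/c]$ is either zero or faithfully flat over $C[1/c]$.
\end{enumerate}

\begin{prop}\label{prp:flat}
Assume (C1). Then (G) implies (C2). The converse holds if $k$ has finite Krull dimension and $R$ is flat over $k$. In particular, if $k$ is a field, then $\Th_R$ has a model companion if and only if (C1) and (G) hold.
\end{prop}

\begin{proof}
Assume (G), and let $\phi\colon N\to N'$ be as in (C2). By Noetherian induction, it is enough to take $C$ to be a domain, with fraction field $K$, and to find a non-empty open set on which $\phi(\p)$ is always injective or never injective. We may invert non-zero elements of $C$ as we go.

If $\phi_K$ is injective, make $N$ and $\coker\phi$ flat over $C$. Then $N$ is torsion free, so $\phi$ is injective. Since its cokernel is flat, every $\phi(\p)$ is injective.

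Otherwise, choose $z\in\ker\phi$ with non-zero image in $N_K$. By (C1), the annihilator of this image in $R_K$ is finitely generated. Clearing denominators gives a finitely generated left ideal $I\subseteq R_C$ with $Iz=0$, such that the map $R_C/I\to N$, $1\mapsto z$, is injective over $K$. By the first case and (G), on a non-empty open set the fibres of this map are injective and have non-zero source. Their images are killed by $\phi(\p)$, so $\phi(\p)$ is not injective there.

For the converse, let $N$ be as in (G), let $K$ be the fraction field of $C$, and put $d=\dim C$. If $N_K=0$, some $c\ne0$ kills $N$. Otherwise, by (C2) for the map $N\to0$, we may assume that all fibres of $N$ are non-zero. It then suffices to make $N$ flat.

Using (C1) and clearing denominators, extend a presentation $P_1\to P_0$ of $N$ to a complex
\[
P\colon\quad P_{d+2}\to\dots\to P_1\to P_0
\]
of finitely generated free $R_C$-modules, with $H_i(P\otimes_CK)=0$ for $1\le i\le d+1$. Exactness at $P_i$ means injectivity of $\coker(P_{i+1}\to P_i)\to P_{i-1}$. So by (C2) we may assume that $H_i(P\otimes_C\kappa(\p))=0$ for these $i$ and all $\p$.

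We show by induction on $e$ that $H_i(P\otimes_CY)=0$ whenever $Y$ is a finitely generated $C$-module of dimension at most $e$ and $1\le i\le d+1-e$. The $P_i$ are flat over $C$, so short exact sequences in $Y$ give long exact sequences in homology. We may therefore assume that $Y=C/\p$. The module $Y'=\kappa(\p)/Y$ is zero if $e=0$, and is otherwise a directed union of finitely generated modules of dimension less than $e$. In either case the outer terms of the exact sequence
\[
H_{i+1}(P\otimes_CY')\to H_i(P\otimes_CY)\to H_i(P\otimes_C\kappa(\p))
\]
vanish, which completes the induction. In particular, $H_1(P\otimes_CY)=0$ for every finitely generated $Y$. Since $\Tor_1^C(N,Y)$ is a quotient of this module, $N$ is flat.
\end{proof}

Grothendieck's generic freeness lemma~\cite[Theorem 14.4]{Ei} states that a finitely generated module over a finitely generated commutative algebra over a Noetherian domain $C$ becomes free over $C[1/c]$ for some $c\neq0$. So finitely generated commutative algebras satisfy (C1) and (G), and we recover the existence of Kamensky's model completion.

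\begin{remark}
Take $k=\Q$.
\begin{enumerate}
\item Condition (G) does not imply (C1). Let $R=k\oplus E$, where $E$ is an infinite dimensional ideal with $E^2=0$. A non-zero element of $E$ has annihilator $E$, so $R$ is not coherent. A finitely presented $R_C$-module is induced from a finitely generated module $N'$ over $(k\oplus E')_C$, for some decomposition $E=E'\oplus E''$ with $E'$ finite dimensional. As a $C$-module it is $N'\oplus(E''\otimes_kN'/E'N')$, which is generically free. Example~\ref{ex:integers} will show that (C1) does not imply (G) either.

\item One cannot replace ``faithfully flat'' by ``free'' in the criterion. Let $R_m=\prod_{n=1}^mk[t,(t-n)^{-1}]\times k[t]$, and embed $R_m$ in $R_{m+1}$ by mapping the last factor diagonally to the last two. These maps are faithfully flat, so $R=\bigcup R_m$ is faithfully flat over each $R_m$. Every map of finitely presented modules is induced from some $R_m$, so $R$ inherits (C1) and (C2). For $C=k[t]$, the ring $R$ is a finitely presented $R_C$-module. If $c(n)\ne0$ for a positive integer $n$, then $R[1/c]$ has a non-zero element divisible by every power of the non-unit $t-n$. So $R[1/c]$ is not free for any $c\neq0$.
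\end{enumerate}
\end{remark}

We end the section by counting types.

\begin{cor}\label{cor:stable}
Let $R$ be constructibly coherent. Every completion of $\Tc_R$ is stable. All completions are superstable if and only if $R_K$ is Noetherian for every field $K$. In that case, if $k$ and $R$ are countable, they are $\omega$-stable.
\end{cor}

\begin{proof}
Let $(F,V)$ be a model of $\Tc_R$ of size $\lambda\ge\mu$, and let $(K,M)$ be a sufficiently saturated elementary extension. By quantifier elimination, the $1$-types over $(F,V)$ in the sorts $K$ and $G^i$ are determined by field types, so there are at most $\lambda$ of them. For $v\in M$ put
\[
\Gamma_v=\{(f,u)\in R_K\oplus(K\otimes_FV):fv=u\}.
\]
This submodule records all linear relations among the elements of $V\cup Rv$. Hence, if an automorphism of $K$ over $F$ takes $\Gamma_v$ to $\Gamma_{v'}$, then $v$ and $v'$ satisfy the same basic formulas over $(F,V)$, and so have the same type.

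The first projection identifies $\Gamma_v$ with a left ideal of $R_K$. It therefore has at most $\mu$ generators. These are described by at most $\mu$ elements of each of $R$, $V$ and $K$, and the last tuple matters only up to its field type over $F$. So there are at most $\lambda^\mu$ types, which gives stability. If $R_K$ is Noetherian, finitely many elements suffice, and there are at most $\lambda$ types. This gives superstability, and $\omega$-stability when $\mu=\aleph_0$.

Conversely, suppose that some $R_K$ is not Noetherian. We may extend $K$, and so assume that it is the field of a model $(K,M)$ of $\Tc_R$. Take a strictly increasing chain of finitely generated left ideals $I_n$. By bigness, the definable subspaces $\{v\in M:I_nv=0\}$ strictly decrease. Since $K$ is infinite, each has infinite index in the previous one. A superstable group has no such chain.
\end{proof}

\section{The case of free products}

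Here condition (d) of theorem~\ref{thm:main} is the convenient one. The argument is a linear analogue of Winkler's method for combining theories in disjoint languages~\cite{Wi}. By a free product we mean a coproduct of associative unital $k$-algebras.

\begin{thm}\label{thm:free}
Let $(R_\alpha)$ be a non-empty family of constructibly coherent algebras, with $(R_\alpha)_K\ne0$ for all $\alpha$ and all fields $K$. Then their free product $R$ is constructibly coherent.
\end{thm}

\begin{proof}
An $R_K$-module is a $K$-vector space with one $(R_\alpha)_K$-module structure for each $\alpha$. We show that consistency is definable, so let $f_i,g_j\in R_{k[\bar x]}^n$ be given.

Their entries are $k[\bar x]$-linear combinations of words $r_1\cdots r_l$ with letters in the $R_\alpha$. Introduce a new unknown, with its defining equation, for each partial product $r_e\cdots r_ly_h$ that occurs, and for each $g_j\bar y$. This does not affect consistency. We may thus assume that each equation has coefficients from a single factor, and that $g_j\bar y=y_j$ for $1\le j\le s$. Partition the equations accordingly into sets $\Sigma_\alpha$, with $\alpha$ in a finite non-empty set $A$.

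Fix values in a model $(K,M)$ for $\bar x$ and for the right hand sides. We claim that the system is consistent if and only if there are a set $B$ with $\{1,\dots,s\}\subseteq B\subseteq\{1,\dots,n\}$, scalars $c_{jb}\in K$ and elements $w_j\in M$ (for $j\notin B$ and $b\in B$), such that for each $\alpha\in A$ the following system is consistent for $R_\alpha$:
\begin{equation}\label{eqn:factor}
\Sigma_\alpha,\qquad y_j-\sum_{b\in B}c_{jb}y_b=w_j\quad(j\notin B),\qquad
(y_b)_{b\in B}\text{ independent}.
\end{equation}
This condition is first order by theorem~\ref{thm:main} for the $R_\alpha$, so the claim proves the theorem.

If $\bar y$ is a solution modulo $M$, extend $y_1,\dots,y_s$ to a maximal subfamily $(y_b)_{b\in B}$ that is independent modulo $M$. This determines the $c_{jb}$ and the $w_j$, and $\bar y$ solves each system~\eqref{eqn:factor}.

Conversely, for $\alpha\in A$ let $N_\alpha\supseteq M$ be an $(R_\alpha)_K$-module containing a solution of~\eqref{eqn:factor} modulo $M$. The span of $M$ and this solution is identified with $E=M\oplus K^B$, and the solution becomes a tuple $\bar y$ in $E$ that does not depend on $\alpha$. For $\alpha\notin A$, put $N_\alpha=M\oplus(R_\alpha)_K^B$, which also contains $E$. After adding free modules of a sufficiently large infinite rank, all the spaces $N_\alpha/E$ have the same dimension. We can then identify all the $N_\alpha$, as vector spaces, by maps that are the identity on $E$. The result is an $R_K$-module that contains $M$ as a submodule, and in it $\bar y$ solves the original system modulo $M$.
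\end{proof}

Applying this to copies of $k[T]$ or of $k[T,T^{-1}]$, and using corollary~\ref{cor:stable}, we get:

\begin{cor}
If $R$ is a free associative algebra, or the group algebra of a free group, then $\Th_R$ has a model completion. Its completions are stable. With two or more generators, they are not superstable.
\end{cor}

For the last statement, note that no $R_K$ is Noetherian in that case, so the final step in the proof of corollary~\ref{cor:stable} applies to every model.

\section{The Noetherian case}

From now on $k$ is a field. The algebra $R$ is \emph{stably Noetherian} if $R_K$ is Noetherian for every field $K$. It is \emph{strongly Noetherian} if $R_C$ is Noetherian for every commutative Noetherian $k$-algebra $C$. Either property implies (C1), so the question is whether (G) holds. A \emph{locally finite graded} algebra is an algebra $\bigoplus_{i\ge0}R_i$ with all $R_i$ finite dimensional. We use two results from~\cite{ASZ}.

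\begin{fact}\label{fct:asz}
\mbox{}
\begin{enumerate}
\item \cite[Theorem 0.1]{ASZ} If $R$ is strongly Noetherian, $C$ is an affine domain and $N$ is a finitely generated $R_C$-module, then $N[1/c]$ is flat over $C[1/c]$ for some $c\ne0$.
\item (de Jong, \cite[Theorem 5.1]{ASZ}) If $k$ is algebraically closed, every locally finite graded Noetherian $k$-algebra is stably Noetherian.
\end{enumerate}
\end{fact}

Call a module $N$ over an affine domain $C$ \emph{generically projective} if $N[1/c]$ is projective over $C[1/c]$ for some $c\ne0$. This property is closed under extensions. A non-zero projective module $P$ over a Noetherian domain is faithfully flat, since $P=\mathfrak mP$ for a maximal ideal $\mathfrak m$ would force $P=0$, by Krull's intersection theorem. So to prove (G) it is enough to prove generic projectivity. The next proof is the usual passage from flatness to projectivity by means of a filtration, as in~\cite{ASZ}.

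\begin{prop}\label{prp:filtered}
Suppose that $R$ has an exhaustive algebra filtration $F_0\subseteq F_1\subseteq\cdots$ by finite dimensional subspaces, with $1\in F_0$, such that $\gr R$ is strongly Noetherian. Then $\Th_R$ has a superstable model completion.
\end{prop}

\begin{proof}
Since $\gr(R_C)=(\gr R)_C$, the algebra $R$ is strongly Noetherian. Let $C$ be an affine domain, and let $N$ be an $R_C$-module generated by a finite set $X$. Filter $N$ by the finitely generated $C$-modules $N_i=CF_iX$. Then $\gr N$ is finitely generated over $(\gr R)_C$. By fact~\ref{fct:asz}, after inverting one element of $C$, all the modules $N_i/N_{i-1}$ are flat, hence projective. Then $N\cong\gr N$ as a $C$-module, so $N$ is projective. Now use proposition~\ref{prp:flat}, theorem~\ref{thm:main} and corollary~\ref{cor:stable}.
\end{proof}

This covers Weyl algebras, enveloping algebras of finite dimensional Lie algebras, and quantum affine spaces. For graded algebras there is a converse.

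\begin{thm}\label{thm:graded}
Let $R$ be a locally finite graded algebra. Then $\Th_R$ has a superstable model companion if and only if $R$ is strongly Noetherian. If $k$ is algebraically closed and $R$ is Noetherian, the word ``superstable'' may be omitted.
\end{thm}

\begin{proof}
One direction is proposition~\ref{prp:filtered}. For the other, $R$ satisfies (G) by proposition~\ref{prp:flat}. It is stably Noetherian, by corollary~\ref{cor:stable} in the first statement and by fact~\ref{fct:asz} in the second.

Suppose that $R_C$ is not Noetherian, for some commutative Noetherian $C$. Passing to a quotient of $C$, we may assume that $R_{C/J}$ is Noetherian for every ideal $J\ne0$. Then $C$ is a domain. Otherwise it would have a finite filtration with factors $C/\p$, where $\p\neq0$, and $R_C$ would have a finite filtration with Noetherian factors. Let $K$ be the fraction field of $C$. An $\mathbb N$-graded ring is Noetherian if its graded left ideals are finitely generated. So we get a contradiction by showing that any graded left ideal $I$ of $R_C$ is finitely generated.

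Since $R_K$ is Noetherian, there is a finitely generated graded left ideal $I_0\subseteq I$ such that $I/I_0$ is a torsion $C$-module. The module $N=R_C/I_0$ is finitely presented, so it is obtained by base change from an affine subring of $C$. By (G), $N[1/c]$ is flat over $C[1/c]$ for some $c\ne0$. Therefore
\[
I/I_0\subseteq T=\bigcup_nT_n,\qquad\text{where }T_n=\{y\in N:c^ny=0\}.
\]
It suffices to show that $T$ is a Noetherian module.

Multiplication by $c^n$ in $R_C$ identifies $T_n$ with $(I_0\cap c^nR_C)/c^nI_0$. This is a submodule of $I_0/c^nI_0$, which is finitely generated over the Noetherian ring $R_{C/c^nC}$. So each $T_n$ is Noetherian. The module $N/cN$ is Noetherian too, so the images of the $T_n$ in it stabilise. Thus $T\subseteq T_n+cN$ for some $n$. As $cy\in T$ implies $y\in T$, we get $T=T_n+cT$. So multiplication by $c$ is surjective on each homogeneous component of $T/T_n$. But such a component is a finitely generated $C$-module, and hence is killed by a power of $c$. It follows that $T=T_n$.
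\end{proof}

Over any uncountable algebraically closed field, Rogalski~\cite{Ro} constructed connected graded algebras that are Noetherian but not strongly Noetherian. By the theorem, their theories of modules have no model companion.

We now drop the grading, and consider algebras that satisfy a polynomial identity. They include the commutative algebras and those finite over their centre. We need the following standard results~\cite[\S\S13.6, 13.7, 13.9]{MR}.

\begin{fact}\label{fct:pi}
Let $S$ be a prime PI ring with centre $Z$, and let $F$ be the fraction field of $Z$. Then $F\otimes_ZS$ is a finite dimensional central simple $F$-algebra, and $S[1/z]$ is a finitely generated module over its centre for some $0\ne z\in Z$. If a finitely generated $k$-algebra is a finitely generated module over its centre, then the centre is affine.
\end{fact}

\begin{thm}\label{thm:pi}
Let $R$ be a stably Noetherian PI algebra. Then $\Th_R$ has a model companion if and only if every prime quotient $S$ of $R$ has a central element $z\ne0$ such that $S[1/z]$ is a finitely generated $k$-algebra.
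\end{thm}

\begin{proof}
Assume the condition on prime quotients, and let $C$ be an affine domain. The ring $R_C$ is PI, and it is Noetherian by the Hilbert basis theorem. We show that all finitely generated $R_C$-modules are generically projective.

If not, choose a two-sided ideal $Q$ that is maximal such that $B=R_C/Q$ has a finitely generated module $N$ which is not generically projective. Then $Q\cap C=0$. Also, $Q$ is prime: if $Q_1Q_2\subseteq Q$ for ideals $Q_i\supsetneq Q$, then $Q_2N$ and $N/Q_2N$ are generically projective, and so is $N$. The image $S$ of $R$ in $B$ is prime as well, because $B=CS$ and $C$ is central. By the assumption on $S$ and fact~\ref{fct:pi}, there is a central element $z\ne0$ of $B$ such that $B[1/z]$ is a finitely generated algebra, finite over its centre, and this centre is affine.

The $z$-power torsion submodule of $N$ is killed by some $z^n\ne0$, so it is generically projective, by the choice of $Q$. Dividing by it, we may assume that $N\subseteq N[1/z]$. The module $N[1/z]$ is generically projective by Grothendieck's lemma, and $N/zN$ is generically projective by the choice of $Q$. Invert an element of $C$ so that both are projective. The quotient $N[1/z]/N$ is the union of the chain $z^{-n}N/N$, whose successive factors are isomorphic to $N/zN$. So it is projective, and $N$ is a direct summand of $N[1/z]$ as a $C$-module. Then $N$ is projective, a contradiction.

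Conversely, assume that $\Th_R$ has a model companion. Let $S$ be a prime quotient of $R$, let $Z$ and $F$ be as in fact~\ref{fct:pi}, and put $A=F\otimes_ZS$. We first show that $F$ is a finitely generated field extension of $k$, by a known argument (see~\cite{Va,Be}). The ring $F\otimes_kA$ is a central localisation of a quotient of $R_F$, so it is Noetherian. It is free over its central subring $F\otimes_kF$, which is therefore Noetherian too. A strictly increasing chain of intermediate fields $F_i$ would give a strictly increasing chain of ideals $\ker(F\otimes_kF\to F\otimes_{F_i}F)$. So there is no such chain.

Choose an affine subring $C\subseteq Z$ with fraction field $F$, and elements $s_1,\dots,s_d\in S$ that form an $F$-basis of $F\otimes_CS=A$. Now $S$ is a cyclic module over the Noetherian ring $R_C$, so it is finitely presented. By (C2), the set of primes of $C[z_1,\dots,z_d]$ at which $\sum z_is_i$ vanishes but some $z_i$ does not is constructible. Its image in $\Spec C$ is the set of $\p$ such that the $s_i$ are linearly dependent in $S(\p)$. This image is constructible by Chevalley's theorem, and it misses the generic point.

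So, after inverting an element of $C$, the $s_i$ are independent in every fibre, and by (G) we may also assume that $S$ is flat over $C$. Let $Y$ be the cokernel of the map $C^d\to S$ given by the $s_i$. For every prime $\p$, the map $(C/\p)^d\to S/\p S$ is injective, since it becomes injective over $\kappa(\p)$. Hence $\Tor_1^C(Y,C/\p)=0$ for all $\p$, and $Y$ is flat. It is also torsion, so $Y=0$. Thus $S$ has become a finitely generated $C$-module, and in particular a finitely generated algebra.
\end{proof}

A finitely generated PI algebra that is Noetherian on both sides is strongly Noetherian~\cite[\S4]{ASZ}, so the theorem gives a model completion for every such algebra. On the other hand, there is no model companion for the field $R=k(t)$, or for the local ring $k[t]_{(t)}$.

Without a grading or a polynomial identity, even a finite presentation and the strong Noetherian property together are not enough. We use a skew Laurent ring over a localised polynomial ring. Extensions of this kind were studied, in connection with generic flatness, by Irving~\cite{Ir}.

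\begin{example}\label{ex:integers}
Let $k=\Q$, and let $R$ be the algebra generated by invertible elements $x$ and $t$, subject to the relation
\[
xt=(t+1)x.
\]
All the elements $t+n=x^ntx^{-n}$, for $n\in\Z$, are invertible. Hence $R$ is the skew Laurent ring $S[x,x^{-1};\sigma]$, where $S=\Q[t][(t+n)^{-1}:n\in\Z]$ and $\sigma(t)=t+1$. In particular, $R$ is a finitely presented domain. If $C$ is commutative and Noetherian, then $S_C$ is a localisation of $C[t]$, so $R_C=S_C[x,x^{-1};\sigma]$ is Noetherian. Thus $R$ is strongly Noetherian.

Let $K$ be a field and $a\in K$. Since $R_K$ is free as a right $S_K$-module, the module $R_K/R_K(t-a)$ is zero exactly when $t-a$ is a unit of $S_K$, that is, when $a\in\Z$. This is not a constructible condition on $a$. So (C2) fails, and $\Th_R$ has no model companion. By lemma~\ref{lma:big}, the formula
\[
\forall v\,(tv=av\rightarrow v=0)
\]
defines the ring of integers inside the field of every existentially closed model.
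\end{example}

\end{document}
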